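\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\Hs}{\mathscr{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DG}{\vec D^2G}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\begin{document}
\begin{center}
{\Large\bf Characterisation of Interacting Conducting Permeable Objects by Polarizability Tensors: Uniform and Sharp Remainder Estimates}\\[2mm]
Claude. Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
Metallic objects that lie close together interact, and their response in a metal detector is not the sum of their individual responses. We obtain an expansion of every order $p$ for the perturbed magnetic field of $N$ such objects in the eddy current model. It is found from a finite linear system whose data are polarizability tensors of the individual objects. The objects need only lie in disjoint closed balls. We show that the system is always uniquely solvable and that the expansion converges geometrically. The constants in the remainder estimate are explicit and do not depend on the number of objects, their shapes, their conductivities, their permeabilities or the frequency. The interaction error is of order $\rho^{p+3}$, where $\rho<1$ is a ratio of size to distance, and an example shows that this is optimal up to a power of $p$. We also find the range of validity of the sum of rank 2 tensors obtained by Ledger, Lionheart and Amad. For objects of size $\alpha$ at distance $d$, its remainder is $O(\alpha^4)$ when $d\gtrsim\alpha^{2/3}$, and the exponent $2/3$ is sharp.

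\vspace{0.1in}
\noindent{\em MSC: 35Q61, 35C20, 35B30}

\vspace{0.1in}
\noindent{\bf Keywords:} Polarizability Tensors; Eddy Currents; Multipole Expansion; Multiple Scattering; Metal Detection

\section{Introduction}

A metal detector rarely sees one object alone. A mine may be surrounded by fragments, and coins are often found in heaps. The frequencies used span several decades, so that the skin depth can be far smaller than a target, and ferrous targets can have very large permeabilities. A description of the measured field is therefore needed whose accuracy is known for many nearby objects and for all materials and frequencies.

For one small object, Ammari, Chen, Chen, Garnier and Volkov~\cite{ACCGV} derived the leading term of the perturbed field. Ledger and Lionheart expressed it through the rank 2 magnetic polarizability tensor (MPT)~\cite{LL15}. They went on to obtain a complete asymptotic expansion in terms of generalised tensors (GMPTs)~\cite{LL18,LL22} and to include displacement currents~\cite{LL24}. All of these results assume that the relative permeability, and the ratio of object size to skin depth, are at most of order one. Ledger, Lionheart and Amad~\cite{LLA} treated a fixed number of objects under the same assumptions. Their main theorem gives the field as a sum of MPT terms, one for each object, and leaves the interactions in the remainder.

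Interactions are classically described by Foldy's point scatterers~\cite{Foldy} or by Waterman's T-matrices~\cite{Waterman}. Williams, Jayalath, Fookes and Pandey~\cite{WJFP} have recently related the T-matrix of a buried object to its MPT. The closest error estimates that we know of concern other equations. Bouzekri and Sini~\cite{BS} justify the coupled dipole approximation for Maxwell's equations, for many particles at distances proportional to their size. Their particles are Lipschitz and either have bounded, coercive contrasts or are perfect conductors, and higher orders are left for future work. Hassan and Stamm~\cite{HS} prove $N$-independent convergence of a spherical harmonic method for dielectric spheres, with constants that depend on the materials. H\"ofer~\cite{Hofer} proves convergence of the method of reflections for Stokes suspensions. Fitzpatrick, De Sena and van Waterschoot~\cite{FDW}, for discs, and Zhang and Lai~\cite{ZL}, for sound-soft spheres, prove geometric convergence of acoustic multipole expansions. The convergence factor in~\cite{ZL} is the ratio $\rho$ used below. The constants there depend on the configuration, the order must be sufficiently large, and general shapes are mentioned as a further problem.

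The new contributions are as follows. Firstly, we give an expansion of arbitrary order for interacting eddy current objects, with no restriction on shape, topology or inhomogeneity. It is well defined at every order and converges whenever the enclosing closed balls are disjoint. Secondly, the remainder is bounded with absolute constants, and the number of objects enters only through the total volume of the balls. The uniformity in frequency and permeability appears to be new even for one object. Thirdly, we show that the dependence on the separation is sharp, both for our expansion and for that of~\cite{LLA}. In particular, the spacing condition stated in \cite[Theorem 3.1]{LLA} has to be strengthened. The uniformity comes from one inequality, expressing that the magnetic energy in a ball is non-negative. It contains no material parameters and it remains true when the tensors are truncated.

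Section~\ref{s:back} recalls the known formulae and Section~\ref{s:main} states our results. Section~\ref{s:proof1} establishes the estimates needed for the expansion. Section~\ref{s:proof2} analyses two configurations of spheres that show its sharpness.

\section{Characterisation of Isolated and Well Spaced Objects}\label{s:back}

Let $\mu_0$ be the permeability of free space, $\mu_r$ the relative permeability, $\sigma$ the conductivity and $\omega>0$ the angular frequency. The eddy current fields satisfy
\begin{equation}\label{e:eddy}
\nabla\times\vec H_\alpha=\sigma\vec E_\alpha+\vec J_0,\qquad
\nabla\times\vec E_\alpha=\im\omega\mu_0\mu_r\vec H_\alpha\qquad\text{in }\R^3,
\end{equation}
where $\vec J_0$ is a source current supported away from the objects. The background field $\vec H_0$ corresponds to $\sigma=0$ and $\mu_r=1$, and $\vec H_\alpha-\vec H_0$ is square integrable. We write $G(\vec x,\vec y)=1/(4\pi|\vec x-\vec y|)$ and denote its Hessian by $\DG$. This real symmetric matrix has norm $1/(2\pi|\vec x-\vec y|^3)$.

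For an object $\alpha B+\vec z$, put $\nu=\omega\mu_0\sigma\alpha^2$. Its MPT has the coefficients~\cite{LL15,LLA}
\begin{equation}\label{e:mpt}
\mathcal M_{jk}=\alpha^3\vec e_j\cdot\int_B\Big[(1-\mu_r^{-1})\big(\vec e_k+\tfrac12\nabla_\xi\times\vec\theta_k\big)+\frac{\im\nu}{4}\,\vec\xi\times(\vec\theta_k+\vec e_k\times\vec\xi)\Big]\dif\vec\xi .
\end{equation}
Here $\vec\theta_k$ decays at infinity, is divergence free outside $B$ and satisfies, in distributions,
\[
\nabla_\xi\times\mu_r^{-1}\nabla_\xi\times(\vec\theta_k+\vec e_k\times\vec\xi)=\im\nu(\vec\theta_k+\vec e_k\times\vec\xi)\qquad\text{in }\R^3 .
\]
For $N$ objects with positions $\vec z_n$ and MPTs $\mathcal M_n$, define $\vec R_0$ by
\begin{equation}\label{e:super}
(\vec H_\alpha-\vec H_0)(\vec x)=\sum_{n=1}^N\DG(\vec x,\vec z_n)\,\mathcal M_n\vec H_0(\vec z_n)+\vec R_0(\vec x).
\end{equation}
Theorem 3.1 of~\cite{LLA} states that $|\vec R_0(\vec x)|\le C\alpha^4\|\vec H_0\|_{W^{2,\infty}}$ away from the objects, where $\alpha$ is the largest size. Its hypotheses are that the objects are homogeneous and Lipschitz, that $\nu=O(1)$, and that the gaps are at least $\alpha$. Theorem 3.3 of~\cite{LLA} gives the same bound for one piecewise homogeneous object.

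\section{Main Results}\label{s:main}

\subsection{Multiple Interacting Objects}

Let the $n$th object be contained in the open ball $\Omega_n$ with centre $\vec z_n$ and radius $\alpha_n$, and put $\Omega=\bigcup_n\Omega_n$. We assume throughout that the closures of these balls are disjoint from one another and from the support of $\vec J_0$. The coefficients $\mu_r$ and $\sigma$ are measurable, real symmetric matrix valued functions, with $\mu_r=I$ and $\sigma=0$ outside $\Omega$. We require that $\mu_r>0$, $\sigma\ge0$, and that $\mu_r$, $\mu_r^{-1}$ and $\sigma$ are bounded. None of these bounds will appear in an estimate. Section~\ref{s:elim} gives the weak form of (\ref{e:eddy}) for such coefficients.

The spacing is measured by
\begin{equation}\label{e:rho}
\rho:=\max_{n\ne k}\frac{\alpha_n}{|\vec z_n-\vec z_k|-\alpha_k},\qquad
\gamma:=\Big(\frac{2\rho}{1+\rho}\Big)^3,\qquad
\delta_p:=\rho^{p+3}\Big(\frac{p+1}{1+p\rho}\Big)^{3/2},
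\end{equation}
with $\rho=0$ if $N=1$. Since the closed balls are disjoint, $\rho<1$ and $\gamma<1$. Also,
\[
\gamma\le8\rho^3,\qquad \delta_p\le\min\{\rho^{p+3/2},\,(p+1)^{3/2}\rho^{p+3}\}.
\]

Fix $p\ge1$. The gradients of harmonic polynomials of degree at most $p$ form a space of dimension $p(p+2)$. Let $\vec F^{(n)}_j$ be a real basis of it, orthonormal in $L^2(\Omega_n)$, such that $\vec F_j^{(n)}$ is the gradient of a homogeneous polynomial of degree $\ell_j$ in $\vec y-\vec z_n$. We take $\vec F^{(n)}_j=|\Omega_n|^{-1/2}\vec e_j$ for $j=1,2,3$. The field $\vec F^{(n)}_j$ is the curl of $\vec a_j=\vec F_j^{(n)}\times(\vec y-\vec z_n)/(\ell_j+1)$. With only the $n$th object present, let $\vec A_j$ solve
\[
\nabla\times\mu_r^{-1}\nabla\times\vec A_j=\im\omega\mu_0\sigma\vec A_j\quad\text{in }\R^3,\qquad\nabla\times(\vec A_j-\vec a_j)\in L^2(\R^3)^3 ,
\]
and set
\begin{equation}\label{e:tensor}
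\mathsf T^{(n)}_{ij}:=\int_{\Omega_n}\Big[\vec F^{(n)}_i\cdot(I-\mu_r^{-1})\nabla\times\vec A_j+\im\omega\mu_0\,\vec a_i\cdot\sigma\vec A_j\Big]\dif\vec y .
\end{equation}
For rough coefficients this is understood as in (\ref{e:T}) below. The matrix $\mathsf T^{(n)}$ is complex symmetric and is independent of $\vec z_n$ and of the other objects. It plays the role of the GMPTs of~\cite{LL18,LL22}, written in a harmonic basis. For $j\le3$ we may take $\vec A_j=\frac12\alpha_n|\Omega_n|^{-1/2}(\vec\theta_j+\vec e_j\times\vec\xi)$ with $\vec\xi=(\vec y-\vec z_n)/\alpha_n$. Comparison with (\ref{e:mpt}) shows that the leading $3\times3$ block of $\mathsf T^{(n)}$ is $\mathcal M_n/|\Omega_n|$. This identity defines $\mathcal M_n$ for general coefficients.

The geometry and the background field enter through
\[
\mathsf S^{(n,k)}_{ij}:=\int_{\Omega_n}\int_{\Omega_k}\vec F_i^{(n)}(\vec x)\cdot\DG(\vec x,\vec y)\vec F^{(k)}_j(\vec y)\dif\vec y\dif\vec x,\qquad
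\mathsf h^{(n)}_j:=\int_{\Omega_n}\vec H_0\cdot\vec F^{(n)}_j\dif\vec y .
\]
We consider the linear system
\begin{equation}\label{e:system}
\mathsf m^{(n)}=\mathsf T^{(n)}\Big(\mathsf h^{(n)}+\sum_{k\ne n}\mathsf S^{(n,k)}\mathsf m^{(k)}\Big),\qquad n=1,\dots,N,
\end{equation}
and define $\vec R_p$ by
\begin{equation}\label{e:expansion}
(\vec H_\alpha-\vec H_0)(\vec x)=\sum_{n=1}^N\sum_{j=1}^{p(p+2)}\mathsf m^{(n)}_j\int_{\Omega_n}\DG(\vec x,\vec y)\vec F^{(n)}_j(\vec y)\dif\vec y+\vec R_p(\vec x).
\end{equation}
By (\ref{e:Pi}) below, each integral in (\ref{e:expansion}) is the field of a point multipole at $\vec z_n$.

\begin{theorem}\label{t:main}
The system (\ref{e:system}) has a unique solution for every $p\ge1$. Let $0<\varepsilon<1$ and let $\Omega^\varepsilon$ be the union of the balls with centres $\vec z_n$ and radii $\alpha_n/\varepsilon$. Suppose that $\vec J_0=\vec0$ in $\Omega^\varepsilon$ and that $r:=\operatorname{dist}(\vec x,\Omega^\varepsilon)>0$. Then
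\begin{align}
|\vec R_0(\vec x)|&\le\Big(\varepsilon+\frac{\gamma}{1-\gamma}\Big)\frac{|\Omega|}{r^3}\,\|\vec H_0\|_{L^\infty(\Omega^\varepsilon)},\label{e:R0}\\
|\vec R_p(\vec x)|&\le\Big(\frac{2\varepsilon^p}{1-\gamma}+\frac{112\,\delta_p}{(1-\gamma)^2}\Big)\frac{|\Omega|}{r^3}\,\|\vec H_0\|_{L^\infty(\Omega^\varepsilon)}\qquad(p\ge1).\label{e:Rp}
\end{align}
These bounds hold for all $N$, $\omega$, $\sigma$ and $\mu_r$.
\end{theorem}

\begin{proof}
We use the results and notation of Section~\ref{s:proof1}. Solvability is part of Proposition~\ref{p:error}. For a unit vector $\vec q\in\mathbb C^3$, let $\vec h=\vec H_0|_\Omega$ and $\vec g=\DG(\vec x,\cdot)\vec q|_\Omega$. By Lemma~\ref{l:rep} and the mean value property,
\[
\overline{\vec q}\cdot\vec R_0(\vec x)=(\vec m-T^{[1]}\vec h,\vec g),\qquad
\overline{\vec q}\cdot\vec R_p(\vec x)=(\vec m-\vec m^{[p]},\vec g).
\]
Both $\vec H_0$ and $\DG(\vec x,\cdot)\vec q$ are curl free and divergence free in $\Omega^\varepsilon$. For any such field $\vec f$, (\ref{e:scale}) gives
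\[
\|\vec f\|_{\Omega}\le|\Omega|^{1/2}\|\vec f\|_{L^\infty(\Omega^\varepsilon)},\qquad
\|Q_p\vec f\|_{\Omega}\le\varepsilon^p|\Omega|^{1/2}\|\vec f\|_{L^\infty(\Omega^\varepsilon)} .
\]
Moreover, $|\DG(\vec x,\cdot)\vec q|\le1/(2\pi r^3)$ in $\Omega^\varepsilon$. The bounds now follow from Proposition~\ref{p:error}, since $6/(2\pi)<1$, $9/(2\pi)<2$ and $702/(2\pi)<112$.
\end{proof}

\begin{corollary}\label{c:small}
Let $\alpha=\max_n\alpha_n$ and $d=\min_{n\ne k}|\vec z_n-\vec z_k|$, with $d=\infty$ if $N=1$. Suppose that $d\ge3\alpha$ and that $|\vec x-\vec z_n|\ge L\ge2\alpha$ for all $n$. Then
\begin{align*}
|\vec R_0(\vec x)|&\le CN\alpha^3\big(\alpha+(\alpha/d)^3\big)\|\vec H_0\|_{W^{1,\infty}(\Omega)},\\
|\vec R_p(\vec x)|&\le CN\alpha^3\big(\alpha^p+(\alpha/d)^{p+3}\big)\|\vec H_0\|_{W^{p,\infty}(\Omega)}\qquad(p\ge1),
\end{align*}
where $C$ depends only on $L$ and $p$.
\end{corollary}

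\begin{proof}
Here $\rho\le3\alpha/(2d)\le1/2$ and $\gamma\le8/27$. Repeat the preceding proof, using Taylor's theorem in the form $\|Q_p\vec f\|_\Omega\le C_p\alpha^p|\Omega|^{1/2}\|\vec f\|_{W^{p,\infty}(\Omega)}$ for $\vec f=\vec h$ and $\vec f=\vec g$.
\end{proof}

For fixed $N$, the remainder in (\ref{e:super}) is thus $O(\alpha^4)$ as soon as $d\gtrsim\alpha^{2/3}$, with no condition on $\nu$ or $\mu_r$. This includes objects a fixed distance apart and a single inhomogeneous object, with the norm of $\vec H_0$ now taken over the enclosing balls.

\begin{corollary}\label{c:dipole}
The system
\[
\vec p_n=\mathcal M_n\Big(\vec H_0(\vec z_n)+\sum_{k\ne n}\DG(\vec z_n,\vec z_k)\vec p_k\Big),\qquad n=1,\dots,N,
\]
has a unique solution, and $(\vec H_\alpha-\vec H_0)(\vec x)=\sum_n\DG(\vec x,\vec z_n)\vec p_n+\vec R_1(\vec x)$. In the setting of Corollary~\ref{c:small}, for fixed $N$, this remainder is $O(\alpha^4)$ as soon as $d\gtrsim\alpha^{3/4}$.
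\end{corollary}

\begin{proof}
Take $p=1$, put $\vec p_n=|\Omega_n|^{1/2}\mathsf m^{(n)}$ and evaluate the integrals by the mean value property.
\end{proof}

\begin{remark}
Theorem~\ref{t:main} needs no dilution. The balls may have very different radii, and they may fill a fixed fraction of a bounded region as $N\to\infty$. If $\rho$ stays below a fixed number less than one, a prescribed accuracy is reached with $p$ proportional to the logarithm of the inverse tolerance. Objects that cannot be separated by balls must be grouped into one inhomogeneous object. We do not claim that the numerical constants or the powers of $1-\gamma$ are optimal.
\end{remark}

\subsection{Sharpness of the Spacing Conditions}

\begin{theorem}\label{t:sharp}
Let $N=2$, $\alpha_1=\alpha_2=\alpha$, $\vec z_1=\vec0$ and $\vec z_2=d\vec e_3$, and let $\vec H_0=\vec e_3$ in $\Omega$.
\begin{enumerate}
\item[(a)] Let the objects be the balls $\Omega_1$ and $\Omega_2$, with the same fixed scalar constants $\mu_r$ and $\nu>0$. For fixed $L>0$, there are $c,C>0$ and $K\ge4$, independent of $\alpha$ and $d$, such that
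\[
|\vec R_0(L\vec e_3)|\ge c\,\alpha^6/d^3-C\alpha^4\qquad\text{whenever }K\alpha\le d\le L/2 .
\]
\item[(b)] For all objects and all $p\ge1$, the far field error $\mathcal E_p:=\lim_{L\to\infty}2\pi L^3\vec e_3\cdot\vec R_p(L\vec e_3)$ satisfies $|\mathcal E_p|\le702\,|\Omega|\,\delta_p/(1-\gamma)^2$. For every $p\ge1$ and $0<\rho<1$, there is a pair of objects with this value of $\rho$ for which
\[
\mathcal E_p\ge\frac{|\Omega|\,\rho^{p+3}}{75\,(p+1)^4}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is proved in Section~\ref{s:two}. Since $2\pi L^3\DG(L\vec e_3,\cdot)\vec e_3\to\vec e_3$ uniformly in $\Omega$, we have $\mathcal E_p=(\vec m-\vec m^{[p]},\vec e_3)_\Omega$. The upper bound in (b) is Proposition~\ref{p:error} with $\vec h=\vec g=\vec e_3$. The lower bound is proved in Section~\ref{s:off}.
\end{proof}

\begin{remark}
By (a), the exponent $2/3$ cannot be increased. The choice $d=K\alpha$ satisfies the spacing hypothesis stated in \cite[Theorem 3.1]{LLA}, yet it gives a remainder of exact order $\alpha^3$. That hypothesis is therefore not sufficient. The proof there uses gaps bounded below by a constant \cite[Corollary 4.3 and Theorem 4.8]{LLA}, and in that case the $O(\alpha^4)$ bound is confirmed by Corollary~\ref{c:small}. By (b), neither the power $p+3$ nor the convergence factor $\rho$ in (\ref{e:Rp}) can be improved uniformly over objects.
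\end{remark}

\section{Results for the Proof of Theorem~\ref{t:main}}\label{s:proof1}

We write $(\cdot,\cdot)_U$ and $\|\cdot\|_U$ for the inner product and norm of $L^2(U)^3$, the former being linear in its first argument. The subscript is omitted when the domain is clear. A field given on a ball is extended by zero.

\subsection{Elimination of the Current Source}\label{s:elim}

For $U=\R^3$ or $U=\Omega_n$, let $X(U)$ be the space of divergence free fields in $L^2(U)^3$. Let $\Hs_n$ be the closed subspace of curl free fields in $X(\Omega_n)$, and put $\Hs=\bigoplus_n\Hs_n$. Then $\vec h:=\vec H_0|_\Omega$ belongs to $\Hs$.

On a ball, a curl free $L^2$ field is the gradient of an $H^1$ function, and a divergence free $L^2$ field is the curl of an $H^1$ field \cite[Chapter I, Sections 2 and 3]{GR}. Put $\kappa=(\omega\mu_0\sigma)^{1/2}$. Given $\vec\beta\in X(\Omega_n)$, choose $\vec a\in L^2(\Omega_n)^3$ with $\nabla\times\vec a=\vec\beta$. Let $K_n\vec\beta$ be the projection of $\kappa\vec a$ onto the orthogonal complement of $\kappa\nabla H^1(\Omega_n)$. This does not depend on the choice of $\vec a$. The operator $K_n$ commutes with complex conjugation, and it is bounded by the open mapping theorem. Define
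\[
c_n(\vec\beta,\vec\beta'):=\big((I-\mu_r^{-1})\vec\beta,\vec\beta'\big)_{\Omega_n}+\im\,(K_n\vec\beta,K_n\vec\beta')_{\Omega_n},\qquad\vec\beta,\vec\beta'\in X(\Omega_n).
\]
Our weak problem is: find $\vec b\in X(\R^3)$ such that
\begin{equation}\label{e:weak}
(\vec b,\vec b')=\sum_{n=1}^Nc_n(\vec h_n+\vec b,\vec b')\qquad\forall\,\vec b'\in X(\R^3).
\end{equation}
The real part of $\|\vec b\|^2-\sum_nc_n(\vec b,\vec b)$ is $(\mu_r^{-1}\vec b,\vec b)$, so there is a unique solution by the Lax--Milgram lemma.

\begin{lemma}\label{l:weak}
Let $(\vec E_\alpha,\vec H_\alpha)$ solve (\ref{e:eddy}) in distributions, with $\vec E_\alpha\in L^2(\Omega)^3$ and $\vec H_\alpha-\vec H_0\in L^2(\R^3)^3$. Then $\vec b=\mu_r\vec H_\alpha-\vec H_0$ solves (\ref{e:weak}).
\end{lemma}

\begin{proof}
Put $\vec a=\vec E_\alpha/(\im\omega\mu_0)$ and $\vec\beta=\nabla\times\vec a=\vec H_0+\vec b$. Then $\vec b\in X(\R^3)$. Subtracting $\nabla\times\vec H_0=\vec J_0$ from the first equation of (\ref{e:eddy}) gives
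\[
\nabla\times\vec b=\nabla\times(I-\mu_r^{-1})\vec\beta+\im\kappa^2\vec a .
\]
In particular, $\kappa^2\vec a$ is divergence free in $\R^3$. Any $\phi\in H^1(\Omega_n)$ has an $H^1$ extension whose compact support misses the other balls. Hence $(\kappa\vec a,\kappa\nabla\phi)_{\Omega_n}=0$, which means that $\kappa\vec a=K_n\vec\beta$ in $\Omega_n$. For $\vec v\in C_c^\infty(\R^3)^3$ it follows that $(\kappa\vec a,\kappa\vec v)_{\Omega_n}=(K_n\vec\beta,K_n\nabla\times\vec v)_{\Omega_n}$. Testing the displayed equation with $\vec v$ gives (\ref{e:weak}) for $\vec b'=\nabla\times\vec v$, and such fields are dense in $X(\R^3)$.
\end{proof}

The solutions considered in~\cite{ACCGV,LLA} are of this kind. For general coefficients we take (\ref{e:weak}) as the meaning of (\ref{e:eddy}). In either case $\vec H_\alpha-\vec H_0=\vec b$ outside $\Omega$.

We describe the $n$th object by an operator $T_n$ on $\Hs_n$. For $\vec f\in\Hs_n$, define $\vec b_f\in X(\R^3)$ and $T_n\vec f\in\Hs_n$ by
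\begin{equation}\label{e:T}
(\vec b_f,\vec b')=c_n(\vec f+\vec b_f,\vec b')\quad\forall\,\vec b'\in X(\R^3),\qquad
(T_n\vec f,\vec g)=c_n(\vec f+\vec b_f,\vec g)\quad\forall\,\vec g\in\Hs_n .
\end{equation}
Put $T=\bigoplus_nT_n$. The argument of Lemma~\ref{l:weak} shows that (\ref{e:tensor}) is $\mathsf T^{(n)}_{ij}=(T_n\vec F^{(n)}_j,\vec F^{(n)}_i)$. This matrix is symmetric, because
\[
(T_n\vec f,\overline{\vec g})=c_n\big(\vec f+\vec b_f,\overline{\vec g+\vec b_g}\big)-(\vec b_f,\overline{\vec b_g})
\]
is symmetric in $\vec f$ and $\vec g$.

\subsection{Integral Representation Formulae}

Let $\Pi$ be the orthogonal projection of $L^2(\R^3)^3$ onto $X(\R^3)^\perp$, the closure of the gradients of test functions. If $\vec w$ has compact support, then $\Pi\vec w=-\nabla\nabla\cdot(G*\vec w)$. Consequently,
\begin{equation}\label{e:kernel}
-\Pi\vec w(\vec x)=\int\DG(\vec x,\vec y)\vec w(\vec y)\dif\vec y\qquad\text{for }\vec x\notin\operatorname{supp}\vec w .
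\end{equation}
The use of harmonic gradients to study this operator is classical in magnetostatics~\cite{FP}.

Use polar coordinates about $\vec z_n$, and let $Y$ be a spherical harmonic of degree $\ell\ge1$ with unit norm on the unit sphere. The fields $\nabla(r^\ell Y)$ span a space $\Hs_{n,\ell}$, and $\Hs_n=\bigoplus_{\ell\ge1}\Hs_{n,\ell}$. These spaces are orthogonal on every ball about $\vec z_n$, and the squared norm of $\nabla(r^\ell Y)$ on the ball of radius $R$ is $\ell R^{2\ell+1}$.

Let $P_p$ be the orthogonal projection of $\Hs$ onto the degrees $\ell\le p$, and put $Q_p=I-P_p$. Thus $P_p\vec f$ is the Taylor polynomial of $\vec f$ of degree $p-1$ in each ball. If $\vec f$ is curl free and divergence free in the ball $U$ of radius $R\ge\alpha_n$ about $\vec z_n$, then
\begin{equation}\label{e:scale}
\|Q_p\vec f\|_{\Omega_n}\le(\alpha_n/R)^{p+3/2}\|\vec f\|_U .
\end{equation}

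Put $\Lambda_\ell=\ell/(2\ell+1)$. For $\vec w=\nabla(r^\ell Y)$ on the ball $r<R$, we have
\begin{equation}\label{e:Pi}
\Pi\vec w=\Lambda_\ell\nabla(r^\ell Y)\quad(r<R),\qquad
\Pi\vec w=\Lambda_\ell R^{2\ell+1}\nabla(r^{-\ell-1}Y)\quad(r>R).
\end{equation}
Indeed, the potential on the right is continuous across $r=R$, and so is the normal component of $\vec w$ minus its gradient.

Let $\Lambda$ act on each $\Hs_{n,\ell}$ as multiplication by $\Lambda_\ell$, so that $\frac13\le\Lambda\le\frac12$. Define operators $S$ and $A$ on $\Hs$ by
\[
(S\vec m)_n:=-\sum_{k\ne n}\Pi\vec m_k\big|_{\Omega_n},\qquad A:=\Lambda-S .
\]
By (\ref{e:Pi}), $A\vec m=\Pi\vec m|_\Omega$. Hence $A$ and $S$ are self-adjoint, and
\begin{equation}\label{e:A}
(A\vec m,\vec m)=\|\Pi\vec m\|^2_{\R^3},\qquad((I-A)\vec m,\vec m)=\|(I-\Pi)\vec m\|^2_{\R^3}.
\end{equation}

\begin{lemma}\label{l:rep}
Let $\vec b$ solve (\ref{e:weak}). There is an $\vec m\in\Hs$ such that
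\begin{equation}\label{e:exact}
\vec m=T(\vec h+S\vec m),\qquad
\vec b(\vec x)=\int_\Omega\DG(\vec x,\vec y)\vec m(\vec y)\dif\vec y\quad(\vec x\notin\overline\Omega).
\end{equation}
\end{lemma}

\begin{proof}
Define $\vec w_n\in X(\Omega_n)$ by $(\vec w_n,\vec\beta')=c_n(\vec h_n+\vec b,\vec\beta')$ for all $\vec\beta'\in X(\Omega_n)$. Then (\ref{e:weak}) says that $\vec b=\sum_n\vec b_n$, where $\vec b_n=(I-\Pi)\vec w_n$. Write $\vec w_n=\vec m_n+\vec w_n^0$ with $\vec m_n\in\Hs_n$ and $\vec w_n^0\perp\Hs_n$.

In $\Omega_n$, a test function is the sum of a harmonic function and a function in $H^1_0(\Omega_n)$. The divergence free field $\vec w_n^0$ is orthogonal to the gradients of both. Hence $\Pi\vec w_n^0=\vec0$, and $\vec b_n=-\Pi\vec m_n$ outside $\Omega_n$. With (\ref{e:kernel}), this gives the formula for $\vec b$.

It also shows that $\vec h_n+\vec b=\vec f_n+\vec b_n$ in $\Omega_n$, where $\vec f=\vec h+S\vec m$. Therefore $(\vec b_n,\vec b')=(\vec w_n,\vec b')=c_n(\vec f_n+\vec b_n,\vec b')$ for all $\vec b'\in X(\R^3)$. So $\vec b_n$ is the solution in (\ref{e:T}) for $\vec f_n$, and $\vec m_n=T_n\vec f_n$.
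\end{proof}

Put $T^{[p]}=P_pTP_p$. In terms of $\vec m^{[p]}=\sum_{n,j}\mathsf m^{(n)}_j\vec F^{(n)}_j$, the system (\ref{e:system}) is
\begin{equation}\label{e:trunc}
\vec m^{[p]}=T^{[p]}(\vec h+S\vec m^{[p]}).
\end{equation}

\subsection{Energy Estimates}

We call a linear operator $T'$ on $\Hs$ \emph{passive} if
\begin{equation}\label{e:passive}
\Re\big(\vec f-\Lambda T'\vec f,\ \vec f+(I-\Lambda)T'\vec f\big)\ge0\qquad\forall\,\vec f\in\Hs .
\end{equation}
This is the only property of the materials that the estimates will use.

\begin{lemma}\label{l:passive}
The operator $T$ is passive, and so is $T^{[p]}$ for every $p\ge1$.
\end{lemma}

\begin{proof}
It suffices to consider one object. Let $\vec f\in\Hs_n$, $\vec m=T_n\vec f$ and $\vec\beta=(\vec f+\vec b_f)|_{\Omega_n}$. As in Lemma~\ref{l:rep}, the form $c_n(\vec\beta,\cdot)$ is represented by $\vec w=\vec m+\vec w^0$, where $\vec w^0\perp\Hs_n$, and $\vec b_f=\vec w-\Pi\vec m$. Thus, in $\Omega_n$,
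\[
\vec\beta-\vec w=\vec f-\Lambda\vec m\in\Hs_n,\qquad\vec\beta=\vec f+(I-\Lambda)\vec m+\vec w^0 .
\]
It follows that
\[
\Re\big(\vec f-\Lambda\vec m,\vec f+(I-\Lambda)\vec m\big)=\Re(\vec\beta-\vec w,\vec\beta)=\|\vec\beta\|^2-\Re c_n(\vec\beta,\vec\beta)=(\mu_r^{-1}\vec\beta,\vec\beta)\ge0 .
\]

For the truncation, write $P=P_p$ and $Q=Q_p$, and now put $\vec m=TP\vec f$. Then $T^{[p]}\vec f=P\vec m$. Since $P$ commutes with $\Lambda$,
\begin{align*}
\big(\vec f-\Lambda P\vec m,\vec f+(I-\Lambda)P\vec m\big)={}&\big(P\vec f-\Lambda\vec m,P\vec f+(I-\Lambda)\vec m\big)\\
&+\|Q\vec f\|^2+\big(\Lambda Q\vec m,(I-\Lambda)Q\vec m\big).
\end{align*}
The first term on the right has non-negative real part, by the passivity of $T$ applied to $P\vec f$. The other two terms are non-negative.
\end{proof}

The next estimate is purely geometric. It extends fields through disjoint shells around the balls, a familiar device in the theory of composites (see Bruno~\cite{Bruno}). For $N=1$ we have $S=0$, and Lemmas~\ref{l:gap} and~\ref{l:tail} are trivial. For $N\ge2$, (\ref{e:rho}) gives $|\vec z_n-\vec z_k|\ge\alpha_k+\alpha_n/\rho$ and the same inequality with $n$ and $k$ exchanged. Hence
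\begin{equation}\label{e:convex}
|\vec z_n-\vec z_k|\ge\theta\Big(\alpha_k+\frac{\alpha_n}{\rho}\Big)+(1-\theta)\Big(\alpha_n+\frac{\alpha_k}{\rho}\Big)\qquad(n\ne k,\ 0\le\theta\le1).
\end{equation}

\begin{lemma}\label{l:gap}
We have $\|S\|\le2\gamma/3$ and $(1-\gamma)/3\le A\le1-(1-\gamma)/3$.
\end{lemma}

\begin{proof}
Put $\lambda=(1+1/\rho)/2$, so that $\gamma=\lambda^{-3}$. By (\ref{e:convex}) with $\theta=1/2$, the open balls of radii $\lambda\alpha_n$ about $\vec z_n$ are disjoint. Rescale one $\Omega_n$ to the unit ball. Let $\vec f=\nabla(r^\ell Y)$ and $t_\ell=\lambda^{-2\ell-1}\le\gamma$. Extend $\vec f$ to the shell $1<r<\lambda$ in two ways,
\[
E\vec f=\frac{\nabla\big[(r^{-\ell-1}-t_\ell r^\ell)Y\big]}{1-t_\ell},\qquad
E'\vec f=-\frac{\nabla\big[(\frac{\ell}{\ell+1}r^{-\ell-1}+t_\ell r^\ell)Y\big]}{1-t_\ell},
\]
and by zero for $r>\lambda$. The potential of $E\vec f$ is continuous at $r=1$ and $r=\lambda$, so $\Pi E\vec f=E\vec f$. The normal component of $E'\vec f$ is continuous at both spheres, so $\Pi E'\vec f=\vec0$. Green's formula gives
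\begin{align*}
\|E\vec f\|^2&=\ell+\frac{\ell+1+\ell t_\ell}{1-t_\ell}=\frac{\|\vec f\|^2}{\Lambda_\ell(1-t_\ell)},\\
\|E'\vec f\|^2&=\ell+\frac{\ell(\frac\ell{\ell+1}+t_\ell)}{1-t_\ell}=\frac{\|\vec f\|^2}{(1-\Lambda_\ell)(1-t_\ell)} .
\end{align*}
Extensions of the same type that belong to different balls or different degrees are orthogonal.

Let $\vec m=\sum\vec m_{n\ell}$ be a finite sum with $\vec m_{n\ell}\in\Hs_{n,\ell}$, and put $\vec w=\sum\Lambda_\ell(1-t_\ell)E\vec m_{n\ell}$. Then
\[
(\Pi\vec m,\vec w)=(\vec m,\vec w)=\sum\Lambda_\ell(1-t_\ell)\|\vec m_{n\ell}\|^2=\|\vec w\|^2 .
\]
Therefore $\|\Pi\vec m\|^2\ge\|\vec w\|^2\ge(1-\gamma)(\Lambda\vec m,\vec m)$. By (\ref{e:A}) and density, $A\ge(1-\gamma)\Lambda$. The same argument with $E'$, $I-\Pi$ and $I-\Lambda$ gives $I-A\ge(1-\gamma)(I-\Lambda)$. Equivalently, $-\gamma(I-\Lambda)\le S\le\gamma\Lambda$. Both assertions follow from $\frac13\le\Lambda\le\frac12$.
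\end{proof}

\begin{lemma}\label{l:stable}
Let $T'$ be passive. Then $\|T'\|\le3$, and every solution of $\vec m=T'(\vec h+S\vec m)$ satisfies $\|\vec m\|\le3\|\vec h\|/(1-\gamma)$.
\end{lemma}

\begin{proof}
Put $c=(1-\gamma)/3$. Taking $\vec f=\vec h+S\vec m$ in (\ref{e:passive}) gives $\Re(\vec h-A\vec m,\vec h+(I-A)\vec m)\ge0$, that is,
\[
\big(A(I-A)\vec m,\vec m\big)\le\|\vec h\|^2+\Re\big((I-2A)\vec m,\vec h\big).
\]
By Lemma~\ref{l:gap}, $A(I-A)\ge c(1-c)$ and $\|I-2A\|\le1-2c$. Hence
\[
\big(c\|\vec m\|-\|\vec h\|\big)\big((1-c)\|\vec m\|+\|\vec h\|\big)=c(1-c)\|\vec m\|^2-(1-2c)\|\vec m\|\|\vec h\|-\|\vec h\|^2\le0,
\]
and so $\|\vec m\|\le\|\vec h\|/c$. The same calculation with $S=0$, $A=\Lambda$ and $c=1/3$ gives $\|T'\|\le3$.
\end{proof}

It remains to bound the high degree part of the interaction. We avoid summing over pairs of objects, which would introduce a dependence on $N$.

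\begin{lemma}\label{l:tail}
For every $p\ge1$, we have $\|SQ_p\|=\|Q_pS\|\le26\,\delta_p$.
\end{lemma}

\begin{proof}
The two operators are adjoint to one another. Put
\[
\theta=\frac p{p+1}\ge\frac12,\qquad s=\theta+\frac{1-\theta}\rho=\frac{1+p\rho}{(p+1)\rho}>1 .
\]
We claim that
\begin{equation}\label{e:claim}
\|Q_pS\|\le\tfrac92\,(\rho/\theta)^{p+3/2}s^{-3/2}.
\end{equation}
This proves the lemma, because $(1+1/p)^{p+3/2}\le2^{5/2}$ and $\frac92\cdot2^{5/2}<26$.

If $\rho>\theta$, then $s<\theta+1/\theta-1\le3/2$. The right side of (\ref{e:claim}) then exceeds $2$, while $\|S\|\le2/3$. We may therefore assume that $\rho\le\theta$.

Let $U_n$ and $W_n$ be the open balls about $\vec z_n$ of radii $\theta\alpha_n/\rho$ and $s\alpha_n$. Both contain $\Omega_n$. The $W_n$ are disjoint, since $s\le(1+1/\rho)/2$. By (\ref{e:convex}), $U_n\cap W_k=\emptyset$ for $k\ne n$.

No point lies in more than $14$ of the $U_n$. To see this, let $\vec x\in U_n\cap U_k$ with $n\ne k$. Both radii are less than $|\vec z_n-\vec z_k|$, so $\vec z_n$ and $\vec z_k$ differ from $\vec x$ and subtend an angle greater than $\pi/3$ there. The spherical caps of angular radius $\pi/6$ about these directions are disjoint. Each covers a fraction $(1-\cos\frac\pi6)/2>1/15$ of the sphere.

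Let $\vec m=\sum\vec m_{k\ell}\in\Hs$. Regarding each $\vec m_{k\ell}$ as a polynomial, define $\tilde{\vec m}_k=\sum_\ell s^{-2\ell-1}\vec m_{k\ell}$ on $W_k$, and put $\tilde{\vec m}=\sum_k\tilde{\vec m}_k$. Then
\[
\|\tilde{\vec m}\|^2=\sum_{k,\ell}s^{-2\ell-1}\|\vec m_{k\ell}\|^2_{\Omega_k}\le s^{-3}\|\vec m\|^2 .
\]
By (\ref{e:Pi}), $\Pi\tilde{\vec m}_k=\Pi\vec m_k$ outside $W_k$, and $\|\Pi\tilde{\vec m}_k\|^2\le\frac12\|\tilde{\vec m}_k\|^2$. The field $-\sum_{k\ne n}\Pi\vec m_k$ is curl free and divergence free in $U_n$, where it equals $\Pi\tilde{\vec m}_n-\Pi\tilde{\vec m}$. Applying (\ref{e:scale}) in each $U_n$, we obtain
\begin{align*}
\|Q_pS\vec m\|&\le(\rho/\theta)^{p+3/2}\Big[\Big(\sum_n\|\Pi\tilde{\vec m}\|^2_{U_n}\Big)^{1/2}+\Big(\sum_n\|\Pi\tilde{\vec m}_n\|^2_{U_n}\Big)^{1/2}\Big]\\
&\le(\rho/\theta)^{p+3/2}\big(\sqrt{14}+1/\sqrt2\big)\|\tilde{\vec m}\| .
\end{align*}
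As $\sqrt{14}+1/\sqrt2<9/2$, this proves (\ref{e:claim}).
\end{proof}

\subsection{Asymptotic Formulae}

As in~\cite{FDW,ZL}, we split the error into a tail of the background field and a tail of the interaction. Here the individual objects also couple different degrees.

\begin{proposition}\label{p:error}
For every $p\ge1$ and $\vec h\in\Hs$, equation (\ref{e:trunc}) has a unique solution. If $\vec m=T(\vec h+S\vec m)$, then for all $\vec g\in\Hs$,
\begin{align*}
|(\vec m-T^{[1]}\vec h,\vec g)|&\le3\|Q_1\vec h\|\|\vec g\|+3\|\vec h\|\|Q_1\vec g\|+\frac{6\gamma}{1-\gamma}\|\vec h\|\|\vec g\|,\\
|(\vec m-\vec m^{[p]},\vec g)|&\le\frac{6\|Q_p\vec h\|\|\vec g\|+3\|\vec h\|\|Q_p\vec g\|}{1-\gamma}+\frac{702\,\delta_p}{(1-\gamma)^2}\|\vec h\|\|\vec g\| .
\end{align*}
\end{proposition}

\begin{proof}
By Lemmas~\ref{l:passive} and~\ref{l:stable}, $\|T\|\le3$ and $\|\vec m\|\le3\|\vec h\|/(1-\gamma)$. The first estimate follows from $\|S\|\le2\gamma/3$ and the identity
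\[
\vec m-T^{[1]}\vec h=TQ_1\vec h+Q_1TP_1\vec h+TS\vec m .
\]

The operator $T^{[p]}$ is passive, so $I-T^{[p]}S$ is injective by Lemma~\ref{l:stable}. Since $T^{[p]}S$ has finite rank, $Z=(I-T^{[p]}S)^{-1}$ exists and (\ref{e:trunc}) is uniquely solvable. The same lemma and $Z=I+ZT^{[p]}S$ give
\[
\|ZT^{[p]}\|\le\frac3{1-\gamma},\qquad\|Z\|\le1+\frac{2\gamma}{1-\gamma}\le\frac2{1-\gamma}.
\]
Write $P=P_p$ and $Q=Q_p$. Subtracting (\ref{e:trunc}) from $P\vec m=PT(\vec h+S\vec m)$ yields
\[
(I-T^{[p]}S)(P\vec m-\vec m^{[p]})=T^{[p]}SQ\vec m+PT(Q\vec h+QS\vec m).
\]
Hence, by Lemma~\ref{l:tail},
\[
\|P\vec m-\vec m^{[p]}\|\le\frac{3\cdot26\,\delta_p\|\vec m\|+6\big(\|Q\vec h\|+26\,\delta_p\|\vec m\|\big)}{1-\gamma}
\le\frac{6\|Q\vec h\|}{1-\gamma}+\frac{702\,\delta_p\|\vec h\|}{(1-\gamma)^2}.
\]
The second estimate follows, since $(\vec m-\vec m^{[p]},\vec g)=(P\vec m-\vec m^{[p]},\vec g)+(\vec m,Q\vec g)$.
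\end{proof}

\section{Results for the Proof of Theorem~\ref{t:sharp}}\label{s:proof2}

For distinct points $\vec x$ and $\vec y$ on the $\vec e_3$ axis, we will use
\begin{equation}\label{e:axis}
\DG(\vec x,\vec y)\vec e_3=\frac{\vec e_3}{2\pi|\vec x-\vec y|^3}.
\end{equation}

\subsection{Two Conducting Spheres}\label{s:two}

By symmetry and (\ref{e:mpt}), both spheres have the MPT $M\,I$, where $M/\alpha^3$ is independent of $\alpha$. The bound $\|T\|\le3$ gives $|M|\le4\pi\alpha^3$.

We check that $M\ne0$. Take $\vec f=\vec e_3$ in (\ref{e:T}) and put $\vec\beta=\vec f+\vec b_f$. Then $c_n(\vec\beta,\vec\beta)=M+\|\vec b_f\|^2$, so $\operatorname{Im}M=\|K_n\vec\beta\|^2$. Since $\kappa$ is a positive constant in $\Omega_n$, the equality $K_n\vec\beta=\vec0$ would force $\vec\beta=\vec0$ there. Then (\ref{e:T}) would give $\vec b_f=\vec0$ and hence $\vec f=\vec0$, a contradiction.

Let $4\alpha\le d\le L/2$. By (\ref{e:axis}), the solution in Corollary~\ref{c:dipole} is
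\[
\vec p_1=\vec p_2=\Big(M+\frac{M^2}{2\pi d^3-M}\Big)\vec e_3 .
\]
Comparing that corollary with (\ref{e:super}) at $\vec x=L\vec e_3$, we find
\[
\vec R_0(\vec x)=\frac{M^2}{2\pi d^3-M}\Big(\frac1{2\pi L^3}+\frac1{2\pi(L-d)^3}\Big)\vec e_3+\vec R_1(\vec x).
\]
The first term has modulus at least $2c\,\alpha^6/d^3$ for some $c>0$ independent of $\alpha$ and $d$. By Corollary~\ref{c:small}, $|\vec R_1(\vec x)|\le C(\alpha^4+\alpha^7/d^4)$. Taking $K=\max\{4,C/c\}$ proves Theorem~\ref{t:sharp}(a).

\subsection{Two Off-Centre Spheres}\label{s:off}

Given $p$ and $\rho$, put
\[
d=\alpha(1+1/\rho),\qquad a=\frac{\alpha}{p+1},\qquad\zeta=\alpha-a .
\]
Let the objects be the balls $B_1\subset\Omega_1$ and $B_2\subset\Omega_2$ of radius $a$, centred at $\zeta\vec e_3$ and $(d-\zeta)\vec e_3$, with $\sigma=0$ and $\mu_r=2$. We will show that every multiple reflection contributes with the same sign, so that the error is bounded below by the error in the first interaction.

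\emph{The operator $T$.} Here $c_n(\vec\beta,\vec\beta')=\frac12(\vec\beta,\vec\beta')_{B_n}$. Decompose $\vec f\in\Hs_n$ on $B_n$ into components $\vec f_\ell$ about the centre of $B_n$. Put $\vec w=\sum_\ell(1+\Lambda_\ell)^{-1}\vec f_\ell$ on $B_n$. By (\ref{e:Pi}), $\vec f+(I-\Pi)\vec w=2\vec w$ in $B_n$. Hence $\vec b_f=(I-\Pi)\vec w$, and
\begin{equation}\label{e:sphere}
(T_n\vec f,\vec g)=\sum_{\ell\ge1}\frac{(\vec f_\ell,\vec g_\ell)_{B_n}}{1+\Lambda_\ell}.
\end{equation}
Thus $T$ is self-adjoint and $\|T\|\le3/4$. Since $\|S\|\le2/3$, the Neumann series for $\vec m$ and $\vec m^{[p]}$ converge. With $\vec h=\vec e_3$, we obtain
\begin{equation}\label{e:neumann}
\mathcal E_p=\sum_{i\ge0}\Big[\big((TS)^iT\vec h,\vec h\big)-\big((T^{[p]}S)^iT^{[p]}\vec h,\vec h\big)\Big].
\end{equation}

\emph{Positivity.} The fields in $\Hs$ that are invariant under rotations about the $\vec e_3$ axis form a subspace preserved by $T$, $S$ and $P_p$. It has an orthogonal basis of real fields $\vec U_j^{(n)}\in\Hs_{n,j+1}$, $j\ge0$, which we normalise by
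\[
\vec e_3\cdot\vec U^{(1)}_j(t\vec e_3)=t^j,\qquad\vec e_3\cdot\vec U^{(2)}_j((d-t)\vec e_3)=t^j .
\]
The coefficients of a field in this basis are the Taylor coefficients of its axial component along the axis. We have $\vec h=\vec U^{(1)}_0+\vec U^{(2)}_0$, and $P_p$ retains the indices $j\le p-1$. Write $u_j=\|\vec U^{(1)}_j\|^2=\|\vec U^{(2)}_j\|^2$. Expand
\[
\frac1{2\pi(d-t-t')^3}=\sum_{j,k\ge0}s_{jk}t^jt'^k,\qquad s_{jk}=\frac{(j+k+2)!}{4\pi\,j!\,k!\,d^{j+k+3}}>0 .
\]
By (\ref{e:kernel}) and (\ref{e:axis}), the axial component of $S\vec U^{(2)}_k$ at $t\vec e_3\in\Omega_1$ is $u_k\sum_js_{jk}t^j$. Hence $(S\vec U_k^{(2)},\vec U^{(1)}_j)=s_{jk}u_ju_k>0$.

Next, the binomial theorem on the axis gives
\[
\vec U_j^{(1)}(\vec y)=\sum_{i\le j}\binom ji\zeta^{j-i}\,\vec U_i^{(1)}(\vec y-\zeta\vec e_3),
\]
and there is a corresponding formula about the centre of $B_2$. Substituting in (\ref{e:sphere}), we get
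\[
(T\vec U^{(n)}_k,\vec U^{(n)}_j)\ge0,\qquad(T\vec U^{(n)}_0,\vec U^{(n)}_j)=\tfrac34|B_n|\zeta^j=\pi a^3\zeta^j .
\]
Thus $S$, $T^{[p]}$ and $T-T^{[p]}$ have non-negative matrix entries in this basis. Every bracket in (\ref{e:neumann}) is therefore non-negative.

\emph{The lower bound.} We keep only the bracket with $i=1$. Since $T\vec h=\pi a^3\sum_{n,j}\zeta^j\vec U^{(n)}_j/u_j$ and $T^{[p]}\vec h=P_pT\vec h$,
\[
\mathcal E_p\ge2\pi^2a^6\sum_{\max(j,k)\ge p}s_{jk}\zeta^{j+k}\ge2\pi^2a^6\zeta^p\sum_{k\ge0}s_{pk}\zeta^k=\frac{\pi a^6\zeta^p(p+1)(p+2)}{2(d-\zeta)^{p+3}} .
\]
Finally, $\zeta^p\ge\alpha^p/\mathrm e$ and
\[
(d-\zeta)^{p+3}=\Big(\frac\alpha\rho\Big)^{p+3}\Big(1+\frac{\rho}{p+1}\Big)^{p+3}\le\frac{81}{16}\Big(\frac\alpha\rho\Big)^{p+3}.
\]
As $|\Omega|=8\pi\alpha^3/3$, we conclude that $\mathcal E_p\ge|\Omega|\rho^{p+3}/(27\mathrm e\,(p+1)^4)$. Since $27\mathrm e<75$, this completes the proof of Theorem~\ref{t:sharp}(b).

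\end{document}
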